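\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{url,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\po}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\CF}{CF}

\title{Graphs without uncountable cliques and maximality}
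\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is consistent, relative to ZFC alone, that some graph of cardinality $\aleph_1$ with no uncountable clique contains, as a subgraph, a copy of every graph of cardinality $\aleph_1$ with no uncountable clique. By a result of Galvin, the Continuum Hypothesis rules out such a graph.
\end{abstract}

\section{Introduction}

This paper is about graphs of cardinality $\aleph_1$ in which every clique is countable. We ask whether one of them can contain all the others. The best positive result so far, published by Komj\'ath and Shelah in 1995, gives a family of $\aleph_2$ graphs in place of one graph. We show that one graph is consistent.

A \emph{clique} is a set of pairwise adjacent vertices, and a graph is \emph{$K_{\omega_1}$-free} if its cliques are countable. A \emph{weak embedding} of graphs is an injection which sends edges to edges. It is \emph{strong} if it also sends non-edges to non-edges. Following \cite{KS}, let $\CF(\omega_1,\omega_1)$ be the least size of a family of $K_{\omega_1}$-free graphs on $\omega_1$ such that every $K_{\omega_1}$-free graph on $\omega_1$ embeds weakly into a member of the family. A disjoint union shows that this number is either $1$ or at least $\aleph_2$.

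Galvin proved that the value is not $1$ under CH \cite[Lemma 2]{KS}. Komj\'ath and Shelah showed that, with CH and $2^{\aleph_1}$ large, it can be $2^{\aleph_1}$ and it can be $\aleph_2$, the latter even for strong embeddings \cite[Theorems 3 and 4]{KS}. Further non-existence results, under certain failures of GCH, are due to Kojman \cite{Koj}. These results leave open the following question, and we know of no later work which decides it.

\begin{quote}
{\bf The Maximality Question for graphs:} Is it consistent that $\CF(\omega_1,\omega_1)=1$?
\end{quote}

Our main result answers it.

\begin{theorem}\label{thm:main}
Assume $2^{\aleph_1}=\aleph_2$. There is a c.c.c.\ forcing extension in which $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and there is a $K_{\omega_1}$-free graph $U$ on $\omega_1$ into which every $K_{\omega_1}$-free graph of cardinality at most $\aleph_1$ embeds weakly.
\end{theorem}

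The theorem concerns weak embeddings, as Galvin's result does. We do not obtain the version for strong embeddings; see Remark \ref{rem:strong}.

If cliques are unrestricted, a universal graph on $\omega_1$ is consistent with the failure of CH by Shelah \cite{Sh}, and Mekler \cite{Mek} extended this to classes with good finite amalgamation. Omitting an uncountable clique is a second order requirement, and those theorems do not apply to it. The closest earlier work concerns trees of size and height $\kappa$ with no cofinal branch. Mekler and V\"a\"an\"anen \cite{MV} asked about maximal such trees, and D\v{z}amonja and Shelah \cite{DS} showed that for $\kappa=\omega_1$ there is none under $\mathrm{MA}_{\aleph_1}$. Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV} forced one from a weakly compact cardinal, for $\kappa$ the successor of an uncountable regular cardinal. For $\kappa=\omega_1$ see \cite{Kiv}.

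Graphs present a difficulty which trees do not. In \cite{BKMV} every tree without a cofinal branch may be embedded as soon as it appears. But embedding one graph $H$ into $U$ can add an uncountable clique to another graph. Consider the pairs $(x,t)\in H\times U$, two of them being adjacent if they form a partial weak embedding. Every weak embedding of $H$ is a clique of this graph. Had we embedded this graph earlier, $U$ would now be lost. So before embedding a graph we must know that no later step will give it an uncountable clique.

\subsection*{An outline of the paper}

Section \ref{sec:prelim} contains preliminaries. The forcing is defined in Section \ref{sec:poset}, and its amalgamation properties are proved in Section \ref{sec:amalg}. In Section \ref{sec:adding} we show how to embed one graph, and we isolate the \emph{tame} graphs, which are the ones we shall embed. Section \ref{sec:sim} shows how a single step can imitate two possible continuations of the iteration. We use this in Section \ref{sec:nonew} to show that $U$ gets no uncountable clique, and we deduce Theorem \ref{thm:main}. Section \ref{sec:open} lists open problems.

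\subsection*{Our methodology}

We take from \cite{BKMV} the general scheme and its key idea. The target is generic. The image of a point is placed beyond all the information needed to describe that point, so that the edges below the image are still free when this information has been decided. Conditions can then be amalgamated by recursion on levels. The use of finite conditions and almost disjoint ranges goes back to \cite{Sh,Mek}. The observation that an uncountable clique must concentrate on the range of one embedding appears in the proof of \cite[Theorem 4]{KS}.

Two further ingredients deal with the difficulty above.
\begin{itemize}
\item A step is \emph{safe} if the vertices for which it is responsible stay $K_{\omega_1}$-free whatever is done later. Given $H$, we add an uncountable clique to it by a safe step if we can. Otherwise we embed it.
\item Suppose that two continuations of the iteration add uncountable cliques to $H$, using different vertices of $U$. Then one safe step adds such a clique. For each pair of points of the clique, the step generically chooses which continuation to imitate.
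\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Forcing: Preliminaries}

Our conditions are finite sets, and $q$ extends $p$ if $q\supseteq p$. We often use the following standard fact: given $\aleph_1$ conditions of a c.c.c.\ poset, some condition forces that uncountably many of them are in the generic filter. Elements of $\omega_1$ are called \emph{vertices}. For finite $a,a'\subseteq\omega_1$ we write $a<a'$ if every element of $a$ is below every element of $a'$. The elements of $a$ in increasing order are $a(0),a(1),\dots$.

\subsubsection*{Sparse sets: Preliminaries}

For uncountable $L,L'\subseteq\omega_1$, say that $L'$ is \emph{sparser} than $L$ if $\otp(L'\cap t)<\otp(L\cap t)$ for all but countably many $t\in L\cap L'$. This holds trivially if $L\cap L'$ is countable. The comparison of order types in the next proof is the familiar one which shows that the ideal of countable sets is not precipitous.

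\begin{lemma}\label{lem:thin}
Let $\tau<\omega_2$, and let $L_\beta$, $\beta<\tau$, be uncountable subsets of $\omega_1$, each sparser than all the earlier ones. Let $\la T_\alpha\mid\alpha<\omega_1\ra$ be a $<$-increasing sequence of sets of size $k+1$. There is an uncountable $I\subseteq\omega_1$ such that $L=\bigcup_{\alpha\in I}T_\alpha$ is nonstationary, is sparser than every $L_\beta$, and meets only finitely many $L_\beta$ in an uncountable set.
\end{lemma}

\begin{proof}
Let $Y\subseteq\omega_1$ be uncountable. We claim that for some finite $F\subseteq\tau$, no countable set together with countably many $L_\beta$, $\beta\notin F$, covers $Y$. Otherwise choose for each finite $F$ countable sets $S_F\subseteq\tau\setminus F$ and $E_F$ with $Y\subseteq E_F\cup\bigcup_{\beta\in S_F}L_\beta$. Let $S\subseteq\tau$ be countable and closed under $F\mapsto S_F$. Take $t\in Y$ outside every $E_F$, $F\subseteq S$, and outside the countable exceptional sets in the definition of ``sparser'' for pairs from $S$. The set $\{\beta\in S\mid t\in L_\beta\}$ cannot be a finite set $F$, since $S_F$ would supply another element. So it contains an increasing $\omega$-sequence, along which $\otp(L_\beta\cap t)$ decreases. This proves the claim.

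List $\tau\setminus F$ as $\la\beta_\eta\ra$ in type at most $\omega_1$, and choose distinct $y_\xi\in Y\setminus\bigcup_{\eta<\xi}L_{\beta_\eta}$ for $\xi<\omega_1$. They form a set which meets each $L_\beta$, $\beta\notin F$, countably. Applying this to the $k+1$ coordinates in turn, we may assume that $\bigcup_\alpha T_\alpha$ meets $L_\beta$ countably for all $\beta$ outside a finite set $F'$.

Now select the sets $T_\alpha$ recursively. If the union of those already selected has order type $\theta$, select the next one strictly above their supremum, and so high that $\otp(L_\beta\cap\min T_\alpha)>\theta+k$ for all $\beta\in F'$. The resulting $L$ contains none of its limit points and is as required.
\end{proof}

\section{The embedding poset}\label{sec:poset}

An iteration will be a sequence $\I=\la Q_\beta\mid\beta<\tau\ra$ of \emph{protocols}, where $\tau\le\omega_2$. It determines a poset $\po(\I)$. The ordinals $\beta<\tau$ are its \emph{steps}. The next three definitions are made by simultaneous recursion on $\tau$. Each $Q_\beta$ specifies a set $A_\beta$ of finite subsets of $\omega_1$, called \emph{items}, and for items $a<a'$ a tree $M_\beta(a,a')$ of \emph{moves}.

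\begin{definition}[Atoms]
The \emph{ports} of step $\beta$ are $\beta$ itself and the pairs $(\beta,a)$, $a\in A_\beta$. There are four kinds of \emph{variables}.
\begin{itemize}
\item An \emph{edge} $\{s,t\}$, where $s<t<\omega_1$, has level $t$ and values $0,1$.
\item A \emph{flag} $(\beta,s)$, where $s<\omega_1$, has level $s$ and values $\on,\off$.
\item A \emph{colour} $((\beta,a'),s)$, where $s<\omega_1$, has level $s$. Its values are $\off$ and the items $a\in A_\beta$ with $a<a'$.
\item A \emph{move variable} $(\beta,a,t)$, where $a<a'$ are in $A_\beta$ and $t=a'(j)$, has level $t$. Its values are the moves in $M^j_\beta(a,a')$, defined below.
\end{itemize}
Flags and colours are the \emph{port variables} $(\pi,s)$. An \emph{atom} is either a variable with one of its values, or a \emph{promise} $[\beta,a,\zeta]$, where $a\in A_\beta$ and $\zeta\le\min a$. We call $\zeta$ the \emph{bound} of the promise. Promises and atoms with value $\off$ are \emph{passive}.

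For a set $p$ of atoms, $p\uhr\gamma$ consists of its edge atoms and its atoms of steps $\beta<\gamma$. The set $p|\xi$ consists of its atoms of level $<\xi$ and its promises with bound $\le\xi$. We put $\po|\xi=\{p\in\po\mid p|\xi=p\}$.
\end{definition}

\begin{definition}[Protocols]\label{def:protocol}
A \emph{protocol over $\I$}, where $\po=\po(\I)$, consists of the following.
\begin{enumerate}
\item A number $k<\omega$, a set $O\subseteq k+1$, and an uncountable set $A\subseteq[\omega_1]^{k+1}$ of items, linearly ordered by $<$. The vertices $a(j)$, $j\in O$, are \emph{owned}. We put $L=\bigcup A$.
\item For each $a\in A$, a condition $d_a\in\po|(\max a+1)$ and a finite set $\Omega_a$ of ports of $\I$. The sets $\Omega_a$ are pairwise disjoint. For $a<a'$, let $B(a,a')$ be the set of atoms which make $(\pi,s)$ $\off$ for $\pi\in\Omega_{a'}$ and $s\in a$.
\item For $a<a'$, a countable tree $M(a,a')$ consisting of a root and further levels $M^0(a,a'),\dots,M^k(a,a')$. With $m\in M^j(a,a')$ and $t=a'(j)$ are associated a condition $b(m)\in\po|t$ and finite sets $N(m),R(m)\subseteq t$. The set $R$ is empty at the root and increases along the tree.
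\end{enumerate}
The \emph{demand} $\dem(m)$ is empty at the root. Otherwise it consists of the demand of the predecessor of $m$, the atoms of $b(m)$, and the value $1$ for the edges $\{s,t\}$, $s\in N(m)$. We require the following, for $a<a'$, $j\le k$ and $t=a'(j)$.
\begin{enumerate}[label=(P\arabic*)]
\item If $m\in M^j(a,a')$ then $N(m)\subseteq R(m)\cup a$. If $j\notin O$ then $a(j)\notin N(m)$.
\item Let $m^-\in M^{j-1}(a,a')$, or let $m^-$ be the root if $j=0$. Let $b\in\po|t$ contain $d_a$, $d_{a'}|t$, $B(a,a')$ and $\dem(m^-)$. Let $Z$ be finite and disjoint from $R(m^-)$. Then $m^-$ has an immediate successor $m$ such that $R(m)\cap Z=\emptyset$ and $b(m)$ is compatible with $b$.
\end{enumerate}
The data of $Q_\beta$ are written $A_\beta$, $O_\beta$, $L_\beta$, and so on.
\end{definition}

An item $a\in A_\beta$ is \emph{complete} in $p$ if all the flags $(\beta,s)$, $s\in a$, are $\on$ in $p$. It is \emph{settled} in $p$ if it is complete or one of these flags is $\off$ in $p$.

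\begin{definition}[Conditions]
A condition in $\po(\I)$ is a finite set $p$ of atoms which gives at most one value to each variable and satisfies the following for every step $\beta$.
\begin{enumerate}[label=(C\arabic*)]
\item If $(\beta,t)$ is $\on$, then $t=a(j)$ for some $a\in A_\beta$ and some $j$. The flags $(\beta,a(i))$, $i<j$, are $\on$, and $p$ contains $d_a|(t+1)$ and $[\beta,a,\min a]$.
\item If $[\beta,a,\zeta]\in p$, $s<\zeta$ and $(\beta,s)$ is $\on$, then $p$ makes $(\pi,s)$ $\off$ for all $\pi\in\Omega_a$.
\item Let $a<a'$ be in $A_\beta$ and $t=a'(j)$. Then $(\beta,a,t)$ has a value in $p$ if and only if $a$ is complete and $(\beta,t)$ is $\on$. If the value is $m$, then the predecessor of $m$ is the value of $(\beta,a,a'(j-1))$ when $j>0$. Moreover $\dem(m)\subseteq p$, and $((\beta,a'),s)$ has value $a$ for all $s\in R(m)$.
\end{enumerate}
The generic graph $U$ consists of the edges which receive the value $1$.
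\end{definition}

\begin{remark}
A step generically selects complete items, and for each pair of them it runs along a branch of the tree of moves. A move at $t$ consults the generic filter below $t$ and then joins $t$ to the vertices in $N(m)$. Some of these may lie outside the lower item. They belong to $R(m)$ and need permission from a colour, so that a finite condition can protect its non-edges. Promises ensure that $B(a,a')\subseteq p$ whenever $a<a'$, $a$ is complete and $a'$ has an $\on$ flag.
\end{remark}

The rules for step $\beta$ refer to edges and to earlier steps only by asking that certain atoms be present. The next lemma follows directly.

\begin{lemma}\label{lem:basic}
Let $p\in\po(\I)$.
\begin{enumerate}
\item $p\uhr\gamma\in\po(\I\uhr\gamma)$ and $p|\xi\in\po(\I)$.
\item If $q\in\po(\I\uhr\gamma)$ contains $p\uhr\gamma$, then $p\cup q\in\po(\I)$. Hence $\po(\I\uhr\gamma)$ is a complete suborder of $\po(\I)$.
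\item We still have a condition if we give any value to an unassigned edge or colour, make an unassigned flag $\off$, or add a copy of a promise of $p$ with a smaller bound.
\end{enumerate}
\end{lemma}

\begin{definition}[Iterations]
A sequence $\I$ in which each $Q_\beta$ is a protocol over $\I\uhr\beta$ is an \emph{iteration} if the following hold for all steps $\beta$, and all steps $\beta'>\beta$.
\begin{enumerate}[label=(I\arabic*)]
\item $L_\beta$ is nonstationary.
\item $L_{\beta'}$ is sparser than $L_\beta$.
\item For all but countably many $a'\in A_{\beta'}$: if $a\in A_\beta$ and some vertex is owned in both $a$ and $a'$, then $d_{a'}$ makes a flag $(\beta,s)$ with $s\in a$ $\off$.
\end{enumerate}
An \emph{extension} of $\I$ is an iteration of length $<\omega_2$ with $\I$ as an initial segment.
\end{definition}

\section{Amalgamation}\label{sec:amalg}

We first put uncountable sets of conditions into a normal form.

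\begin{definition}[Families]
A \emph{family} $d$ in $\po(\I)$ consists of an uncountable set $I\subseteq\omega_1$, a finite set $V_*$ of vertices, a finite set $\Pi_*$ of ports, and for each $\alpha\in I$ a condition $d_\alpha$, a set $T_\alpha$ of $k+1$ vertices and a finite set $\Omega_\alpha$ of ports. We write $V_\alpha=V_*\cup T_\alpha$ and $\Pi_\alpha=\Pi_*\cup\Omega_\alpha$. The steps in $\Pi_*$ are the \emph{root steps}. We require the following.
\begin{enumerate}[label=(F\arabic*)]
\item $V_*<T_\alpha<T_{\alpha'}$ for $\alpha<\alpha'$. The sets $\Pi_*$ and $\Omega_\alpha$, $\alpha\in I$, are pairwise disjoint.
\item The port variables assigned by $d_\alpha$ are exactly those in $\Pi_\alpha\times V_\alpha$. The ends of its edges and the bounds of its promises lie in $V_\alpha$. If $(\beta,a)\in\Pi_\alpha$ then $\beta\in\Pi_\alpha$.
\item If $[\beta,a,\zeta]\in d_\alpha$, then $(\beta,a)\in\Pi_\alpha$, $\Omega_a\subseteq\Pi_\alpha$, and $[\beta,a,\zeta']\in d_\alpha$ for all $\zeta'\in V_\alpha\cap\zeta$.
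\item Every item which has an $\on$ flag in $d_\alpha$, or is the value of a colour in $d_\alpha$, is settled in $d_\alpha$.
\item If $\beta$ is a root step, $a\in A_\beta$, and either $(\beta,a)\in\Pi_*$ or $\Omega_a\cap\Pi_*\ne\emptyset$, then $a<T_\alpha$ for all $\alpha$.
\item All the $d_\alpha$ agree on the edges inside $V_*$, on $\Pi_*\times V_*$, and on the move variables of root steps with level in $V_*$.
\item For a root step $\beta$ and numbers $i,j$, the statement ``$T_\alpha(j)=a(i)$ for some $a\in A_\beta$ which is complete in $d_\alpha$'' does not depend on $\alpha$.
\end{enumerate}
The sequence $\la T_\alpha(j)\mid\alpha\in I\ra$ is \emph{thread $j$}. It is \emph{held} by the root step $\beta$ if the statement in (F7) is true for some $i\in O_\beta$.
\end{definition}

A thread is held by at most one step. Indeed, if $\beta<\beta'$ both held it, then (C1) and (I3) would put an $\off$ flag on a complete item of $\beta$.

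A family $e$, in $\I$ or in an extension of $\I$, \emph{refines} $d$ if its index set is contained in $I$, $e_\alpha\supseteq d_\alpha$, $\Omega^e_\alpha\supseteq\Omega^d_\alpha$, and every thread of $d$ restricts to a thread of $e$. We identify a thread with its restrictions. A refinement which adds only passive atoms has the same held threads, with the same holders.

Let $d,e$ be families in two iterations with the same first $\gamma$ protocols. They are \emph{$\gamma$-matched} if they have the same $I$, $V_*$ and $T_\alpha$, their sets $\Pi_*$ and $\Omega_\alpha$ contain the same ports of steps below $\gamma$, and $d_\alpha\uhr\gamma=e_\alpha\uhr\gamma$.

\begin{lemma}\label{lem:family}${}$
\begin{enumerate}
\item Given $\aleph_1$ conditions $p_\alpha$, there is a family $d$ such that $d_\alpha$ is obtained from $p_\alpha$ by adding passive atoms. Any finitely many given sequences of distinct vertices can be made threads of $d$. If the $p_\alpha$ extend the conditions of a family, $d$ can be taken to refine it.
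\item Let $d,e$ be families in iterations with the same first $\gamma$ protocols, and suppose that $e_\alpha\uhr\gamma\supseteq d_\alpha\uhr\gamma$ for every index $\alpha$ of $e$. Then $d$ and $e$ have $\gamma$-matched refinements, obtained by adding passive atoms to $d_\alpha\cup e_\alpha\uhr\gamma$ and to $e_\alpha$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Settle the finitely many items mentioned in (F4) by adding $\off$ flags. Choose finite $V_\alpha$ and $\Pi_\alpha$ large enough for (F2) and (F3), with $V_\alpha$ containing the given vertices and a vertex above $\alpha$. Make the unassigned variables in $\Pi_\alpha\times V_\alpha$ $\off$, and add the promises required by (F3). The $\Delta$-system lemma gives (F1). Only finitely many items are mentioned in (F5), as the sets $\Omega_a$ of a step are disjoint. So we get (F5) by discarding countably many indices. There are countably many possibilities for the data in (F6) and (F7), and for the positions of the given vertices, so a last thinning finishes the proof.

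(2) Carry out this construction for both sequences at once, with the same sets $V_\alpha$ and the same ports of steps below $\gamma$.
\end{proof}

Fix a family $d$, indices $\alpha<\alpha'$, and an ordinal $\gamma$ not exceeding the length of $\I$. Put $t_j=T_{\alpha'}(j)$ for $j\le k$, and $t_{k+1}=\omega_1$. Let $B_{\alpha\alpha'}$ make all the variables in $\Omega_{\alpha'}\times T_\alpha$ $\off$.

\begin{definition}[Positions]
A \emph{position at $t_j$} is a condition $w\in\po(\I)|t_j$ which contains $d_\alpha\cup B_{\alpha\alpha'}\cup d_{\alpha'}|t_j$. Positions at $t_{k+1}$ are called \emph{clean common extensions} of $d_\alpha$ and $d_{\alpha'}$.

A port is \emph{upper} if it lies in $\Pi_{\alpha'}$ and belongs to a step $\ge\gamma$. For a condition $w$, let $\res(w)$ be the set of $s$ such that $w\setminus(d_\alpha\cup d_{\alpha'})$ gives a value other than $\off$ to $(\pi,s)$ for some upper port $\pi$.
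\end{definition}

If $w$ is a position at $t$, then $\res(w)$ is disjoint from $V_\alpha\cup V_{\alpha'}$. This is because $d_\alpha\cup B_{\alpha\alpha'}\cup d_{\alpha'}|t$ already assigns all the relevant variables. To \emph{fill} a finite set $Z$ in $w$ is to make $\off$ every unassigned $(\pi,s)$ with $\pi$ upper and $s\in Z\cap t$. After this, extending the position at $t$ puts no new element of $Z$ into $\res$.

\begin{lemma}\label{lem:start}
$d_\alpha\cup B_{\alpha\alpha'}\cup d_{\alpha'}|t_0$ is a position at $t_0$.
\end{lemma}

\begin{proof}
By (F2) and (F6), no variable gets two values. A step outside $\Pi_*$ has atoms from only one of $d_\alpha$ and $d_{\alpha'}|t_0$, apart from $\off$ atoms, so its rules hold. For a root step $\beta$, the $\on$ flags and the moves are those of $d_\alpha$. It remains to check (C2) for a promise $[\beta,a,\zeta]\in d_{\alpha'}|t_0$ and a flag $(\beta,s)$ which is $\on$ in $d_\alpha$, with $s<\zeta$. If $s\in V_*$, the required atoms are in $d_{\alpha'}|t_0$. If $s\in T_\alpha$, then $\zeta=t_0\le\min a$. So $\Omega_a\subseteq\Omega_{\alpha'}$ by (F3) and (F5), and the required atoms are in $B_{\alpha\alpha'}$.
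\end{proof}

\begin{definition}[Turns]
Let $w$ be a position at $t=t_j$, $j\le k$. A variable $(\beta,a,t)$ is \emph{pending} in $w$ if $\beta\ge\gamma$, the flag $(\beta,t)$ is $\on$ in $d_{\alpha'}$, the item $a$ is complete in $w$, and $d_{\alpha'}$ does not assign the variable.

A \emph{partial turn} at $t$ is a pair $(w,\mu)$, where $\mu$ assigns moves to some variables pending in $w$, subject to the following. Let $m=\mu(\beta,a,t)$, and let $a'$ be the item of $\beta$ containing $t$. Then $b(m)\subseteq w$, and $w$ gives $((\beta,a'),s)$ the value $a$ for $s\in R(m)$. Also, the predecessor of $m$ is the move which $w$ assigns for $a$ at the previous vertex of $a'$, if there is such a vertex.

The pair is a \emph{turn}, or a \emph{$\gamma$-turn}, if $\mu$ assigns all the pending variables. We let $N(\mu)$ be the union of the sets $N(m)$ for $m$ in the range of $\mu$.
\end{definition}

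The next lemma is our form of the level by level amalgamation of \cite{BKMV}.

\begin{lemma}\label{lem:turn}
Let $t=t_j$, $j\le k$.
\begin{enumerate}
\item For every position $w$ at $t$ and every set $X$ of variables, there is a partial turn $(w',\mu)$ with $w'\supseteq w$ which assigns exactly the pending variables outside $X$.
\item Let $(w,\mu)$ be a partial turn, $m=\mu(\beta,a,t)$ and $s\in N(m)$. Let $a'$ be the item of $\beta$ containing $t$. Then either $s\in T_\alpha$, or $w\setminus(d_\alpha\cup d_{\alpha'})$ makes $(\beta,s)$ $\on$ or gives $((\beta,a'),s)$ the value $a$. In particular $N(\mu)\subseteq T_\alpha\cup\res(w)$. If $s=T_\alpha(j)$, then $s\in a$ and thread $j$ is held by $\beta$.
\item Let $(w,\mu)$ be a turn. Let $b\in\po(\I\uhr\gamma)|t_{j+1}$ contain $w\uhr\gamma$ and $(d_{\alpha'}\uhr\gamma)|t_{j+1}$, and give the value $1$ to the edges $\{s,t\}$, $s\in N(\mu)$. Then
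\[
w^+=w\cup\mu\cup b\cup d_{\alpha'}|t_{j+1}
\]
is a position at $t_{j+1}$, and $\res(w^+)=\res(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Treat in decreasing order the finitely many $\beta\ge\gamma$ for which $(\beta,t)$ is $\on$ in $d_{\alpha'}$. Let $a'$ be the item of $\beta$ containing $t$, and consider in turn each pending $(\beta,a,t)\notin X$ in the current position $w$. Let $m^-$ be the last move in $w$ for the pair $a,a'$, or the root if there is none. By (C1)--(C3), $w\uhr\beta$ contains $d_a$, $d_{a'}|t$, $B(a,a')$ and $\dem(m^-)$. Let $Z$ be the set of $s$ for which $((\beta,a'),s)$ has a value other than $a$ in $w$. It is disjoint from $R(m^-)$.

Take $m$ as in (P2). Add to $w$ a common extension of $w\uhr\beta$ and $b(m)$ from $\po(\I\uhr\beta)|t$, and give the colours on $R(m)$ the value $a$. By Lemma \ref{lem:basic} the result is a position. No flag of a step $\ge\beta$ has been added, so no new variable of such a step has become pending. The process therefore ends with the required partial turn.

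(2) The item $a$ is not complete in $d_{\alpha'}$, as the variable is pending. It is complete in $w$, so it is not settled in $d_{\alpha'}$. By (F4), $d_{\alpha'}$ has no $\on$ flag of $a$ and does not use $a$ as a colour. By (F3) and (F5), $(\beta,a')\in\Omega_{\alpha'}$, so $d_\alpha$ has no atom for this port.

By (P1), $s\in R(m)$ or $s\in a$. In the first case, the colour of $s$ lies in $w\setminus(d_\alpha\cup d_{\alpha'})$. In the second case so does the flag of $s$, unless it lies in $d_\alpha$. If it lies in $d_\alpha$, then $\beta$ is a root step, $s\in T_\alpha$ by (F6), and $a$ is complete in $d_\alpha$ by (F4).

If $s=T_\alpha(j)$, we are in this last case, because $s\notin\res(w)$. By (F7), $s=a(i)$ and $t=a'(i)$ for the same $i$. Then $i\in O_\beta$ by (P1).

(3) We have $w^+\uhr\gamma=b$. For steps $\ge\gamma$, the atoms outside $w$ are those of $\mu$, the atoms of $d_{\alpha'}$ of level $t$, and its promises with bound $t_{j+1}$. Hence no variable gets two values and $\res$ is unchanged. Rule (C1) is inherited from $w$ and $d_{\alpha'}$, and (C3) holds by the definition of a turn. For (C2), consider a new promise $[\beta,a,t_{j+1}]$. By (F3), $[\beta,a,t]\in w$, which takes care of the flags below $t$. The flag at $t$ is taken care of by $d_{\alpha'}$.
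\end{proof}

\begin{corollary}\label{cor:ccc}
Every position extends to a clean common extension. If $(w,\mu)$ is a $0$-turn at $t_j$ and $T_\alpha(j)\notin N(\mu)$, then $w$ has such an extension which gives $\{T_\alpha(j),t_j\}$ the value $0$. The posets $\po(\I)$ and $\po(\I)|\xi$ are c.c.c.
\end{corollary}

\begin{proof}
Apply (1) and (3) of Lemma \ref{lem:turn} repeatedly, with $\gamma=0$. Here $b$ consists only of edges. It exists because $N(\mu)\cap V_{\alpha'}=\emptyset$ by (2). We are free to choose the value of $\{T_\alpha(j),t_j\}$ when $T_\alpha(j)\notin N(\mu)$. The chain condition now follows from Lemmas \ref{lem:family} and \ref{lem:start}, and from Lemma \ref{lem:basic}(1).
\end{proof}

Say that $d$ \emph{joins} thread $j$ if, for all $\alpha<\alpha'$, every common extension of $d_\alpha$ and $d_{\alpha'}$ gives $\{T_\alpha(j),T_{\alpha'}(j)\}$ the value $1$. If conditions $p_\alpha$ force distinct vertices into the same clique of $U$, then Lemma \ref{lem:family} turns these vertices into a joined thread. Conversely, if $d$ joins a thread, then some condition forces that $\{T_\alpha(j)\mid d_\alpha\in\dot G\}$ is an uncountable clique. A protocol is \emph{idle} if all its sets $N(m)$ are empty. Lemma \ref{lem:turn}(2) and Corollary \ref{cor:ccc} give:

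\begin{corollary}\label{cor:held}
A joined thread is held by a step whose protocol is not idle.
\end{corollary}

\section{Adding a protocol}\label{sec:adding}

Throughout this section, iterations have length $<\omega_2$.

Call a family \emph{$\gamma$-sparse} if $L=\bigcup_\alpha T_\alpha$ is nonstationary, $L$ is sparser than $L_\beta$ for all $\beta<\gamma$, and every $\beta<\gamma$ for which $L\cap L_\beta$ is uncountable is a root step. By Lemma \ref{lem:thin}, any family can be made $\gamma$-sparse. We thin it, and then add finitely many steps to $\Pi_*$, with their flags $\off$. Two matched families stay matched if we add the new flags of their common steps to both.

\begin{lemma}\label{lem:append}
Let $\I$ have length $\gamma$, and let $d$ be a $\gamma$-sparse family in an extension of $\I$. Let $Q$ be a protocol over $\I$ with items $T_\alpha$ and conditions $d_\alpha\uhr\gamma$. Suppose that no thread $j\in O$ is held by a step below $\gamma$. Then $\I\conc Q$ is an iteration.
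\end{lemma}

\begin{proof}
Only (I3) needs checking, and only for root steps $\beta<\gamma$. Suppose that $T_\alpha(j)$, $j\in O$, is an owned vertex of $a\in A_\beta$. The flag $(\beta,T_\alpha(j))$ has a value in $d_\alpha$, so $a$ is settled by (F4). It is not complete, as thread $j$ is not held by $\beta$. Hence it has an $\off$ flag.
\end{proof}

In this situation, $d_\alpha\uhr\gamma$ together with $\on$ flags on $T_\alpha$ and the promise $[\gamma,T_\alpha,\min T_\alpha]$ is a condition. So some condition forces that uncountably many items of $Q$ are complete.

A \emph{large protocol} is defined like a protocol, except that the trees of moves may be uncountable.

\begin{lemma}\label{lem:trim}
Given a large protocol, choose for each $a<a'$ a countable $\mathfrak N_{aa'}\prec H_\chi$, with $\chi$ large, having the iteration, the large protocol, $a$ and $a'$ as elements. If we keep only the moves in $M(a,a')\cap\mathfrak N_{aa'}$, we obtain a protocol.
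\end{lemma}

\begin{proof}
We check (P2). Let $m^-\in\mathfrak N_{aa'}$. We may assume $Z\subseteq t$, so that $Z\in\mathfrak N_{aa'}$. Consider the conditions in $\po|t$ which contain the atoms listed in (P2). Densely many of them contain $b(m)$ for a successor $m$ of $m^-$ with $R(m)\cap Z=\emptyset$. The model has a maximal antichain of such conditions as an element. This antichain is countable, so its members, and suitable moves for them, lie in the model. One of them is compatible with $b$.
\end{proof}

\begin{definition}[Safe and tame]${}$
\begin{enumerate}
\item Thread $j$ of a family $d$ in $\po(\I)$ is \emph{safe} if every extension of $\I$ forces that $\{T_\alpha(j)\mid d_\alpha\in\dot G\}$ contains no uncountable clique of $U$. Equivalently, no refinement of $d$ joins the thread.
\item Let $\I\conc Q$ be an iteration. The protocol $Q$ is \emph{safe} if, for each $j\in O$, every extension of $\I\conc Q$ forces that the vertices $a(j)$ of the complete items $a$ of $Q$ contain no uncountable clique of $U$.
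\item A $\po(\I)$-name $\dot H$ for a graph on $\omega_1$ is \emph{tame over $\I$} if, for every safe $Q$, the poset $\po(\I\conc Q)$ forces that $\dot H$ is $K_{\omega_1}$-free.
\end{enumerate}
\end{definition}

A safe thread stays safe in all refinements. A thread held by a safe step is safe. An idle protocol is safe by Corollary \ref{cor:held}, because a thread has at most one holder.

\begin{lemma}[Freezing]\label{lem:freeze}
Let $d$ be a family in $\po(\I)$, and let $O$ be a set of threads which are not held. There are an idle protocol $Q$ and a refinement of $d$ in $\po(\I\conc Q)$ whose held threads are those of $d$ together with the threads in $O$. The latter are held by the new step, and so are safe.
\end{lemma}

\begin{proof}
Make $d$ $\gamma$-sparse, where $\gamma$ is the length of $\I$. Let $Q$ have items $T_\alpha$, conditions $d_\alpha$, owned positions $O$ and empty sets of ports. Let each tree of moves be a single branch with $b$, $N$ and $R$ empty. Lemma \ref{lem:append} applies. Complete the item $T_\alpha$ in $d_\alpha$, and apply Lemma \ref{lem:family}(1).
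\end{proof}

\subsection*{Embedding a graph}

Let $\I$ have length $\gamma$, and let $\dot H$ be a $\po(\I)$-name for a graph on $\omega_1$. For $x\le x'<\omega_1$, fix a maximal antichain $C(x,x')$ of conditions which decide whether $x$ and $x'$ are adjacent. List the steps as $\la\beta_\eta\ra$ in type at most $\omega_1$. For $\xi=\omega\cdot x+n$ with $n<\omega$, put $x(\xi)=x$. Using (I1) and the chain condition, choose vertices $z_\xi$, $\xi<\omega_1$, such that
\begin{itemize}
\item $z_\xi>\sup_{\eta<\xi}z_\eta$ and $z_\xi\notin\bigcup_{\eta<\xi}L_{\beta_\eta}$;
\item $C(x,x')\subseteq\po(\I)|z_\xi$ whenever $x\le x'\le x(\xi)$.
\end{itemize}
The second requirement is the delay of images taken from \cite{BKMV}.

The \emph{embedding protocol} for $\dot H$ has items $\{z_\xi\}$, $O=\{0\}$, and empty conditions and sets of ports. For $\xi<\xi'$, its moves are the conditions $c\in C(x(\xi),x(\xi'))$, with $b(c)=c$ and $R(c)=\emptyset$. We put $N(c)=\{z_\xi\}$ if $c$ forces an edge, and $N(c)=\emptyset$ otherwise. Conditions (P1) and (P2) are clear. The set of the $z_\xi$ is nonstationary and meets each $L_\beta$ countably, so appending this protocol to $\I$ gives an iteration.

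\begin{lemma}\label{lem:embed}
Suppose that step $\gamma$ of an iteration is the embedding protocol for $\dot H$.
\begin{enumerate}
\item It is forced that $\dot H$ embeds weakly into $U$.
\item Suppose that a family $d$ joins a thread $j$ held by $\gamma$. Write $x_\alpha=x(\xi)$ when $T_\alpha(j)=z_\xi$. Then every clean common extension of $d_\alpha$ and $d_{\alpha'}$ forces that $x_\alpha$ and $x_{\alpha'}$ are adjacent in $\dot H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\gamma$ is the last step. Let $p$ be a condition and $x<\omega_1$. Extend $p\uhr\gamma$ so that it contains a member of the antichain for $x$ and $x(\eta)$, for every $\eta$ such that $(\gamma,z_\eta)$ is $\on$. Then choose $\xi$ with $x(\xi)=x$ such that $z_\xi$ does not occur in the condition. We can now make $(\gamma,z_\xi)$ $\on$, and add its promise and the moves and edges required by (C3). So generically every $x$ has some $\xi$ with $x(\xi)=x$ and $(\gamma,z_\xi)$ $\on$. Sending $x$ to such a $z_\xi$ is a weak embedding, by (C3).

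(2) Otherwise some clean common extension $q$ contains a $c\in C(x_\alpha,x_{\alpha'})$ which forces a non-edge. Then $q|t_j$ is a position containing $c$. Extend it to a $0$-turn $(w,\mu)$. The move which $\mu$ assigns at step $\gamma$ to the item $\{T_\alpha(j)\}$ must be $c$. Since $\gamma$ is the only holder of the thread, Lemma \ref{lem:turn}(2) gives $T_\alpha(j)\notin N(\mu)$. By Corollary \ref{cor:ccc}, the thread is not joined.
\end{proof}

\section{Simulation}\label{sec:sim}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:sim}
Let $\I$ be an iteration of length $\gamma<\omega_2$, and let $\dot H$ be a $\po(\I)$-name for a graph on $\omega_1$. Let $d^1,d^2$ be $\gamma$-matched families in extensions $\I_1,\I_2$ of $\I$. Let $c\le k$, and let $x_\alpha$, $\alpha\in I$, be distinct vertices of $\dot H$. Suppose that:
\begin{enumerate}[label=(\alph*)]
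\item for $\alpha<\alpha'$, the adjacency of $x_\alpha$ and $x_{\alpha'}$ is decided by a maximal antichain of $\po(\I)$ contained in $\po(\I)|T_{\alpha'}(c)$;
\item for $\ell=1,2$ and $\alpha<\alpha'$, every clean common extension of $d^\ell_\alpha$ and $d^\ell_{\alpha'}$ forces that $x_\alpha$ and $x_{\alpha'}$ are adjacent;
\item every thread $j<c$ which is held by a step $\ge\gamma$ in $d^1$ or in $d^2$ is safe in at least one of $d^1,d^2$.
\end{enumerate}
Then $\dot H$ is not tame over $\I$.
\end{proposition}

We may assume that the families are $\gamma$-sparse. We define a large protocol over $\I$. Its items are the $T_\alpha$, with conditions $d^1_\alpha\uhr\gamma$. The ports attached to $T_\alpha$ are those ports in $\Omega_\alpha$ which belong to steps below $\gamma$. The set $O$ consists of the threads mentioned in (c).

Let $\alpha<\alpha'$. For $j<c$, a move in $M^j(T_\alpha,T_{\alpha'})$ is a sequence
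\[
m=\la\ell,(w_0,\mu_0),\dots,(w_j,\mu_j)\ra.
\]
Here $\ell\in\{1,2\}$ is the \emph{tag} of the move, $(w_n,\mu_n)$ is a $\gamma$-turn at $t_n$ for $d^\ell$, and $w_{n+1}\supseteq w_n\cup\mu_n$. Moves are ordered by end-extension. We put
\[
b(m)=w_j\uhr\gamma,\qquad N(m)=N(\mu_j),\qquad R(m)=\res(w_j).
\]
From level $c$ on, the tree is continued \emph{trivially}: each node has one successor, with $b$ and $N$ empty and $R$ unchanged.

Condition (P1) is Lemma \ref{lem:turn}(2). For (P2) at $j<c$, first extend the given $b$ to a position at $t_j$ whose set $\res$ is $R(m^-)$. This is done by Lemmas \ref{lem:start} and \ref{lem:basic}(2) if $j=0$, and by Lemma \ref{lem:turn}(3) if $j>0$. Then fill $Z$ and apply Lemma \ref{lem:turn}(1).

Let $Q$ be obtained by Lemma \ref{lem:trim}, using models $\mathfrak N_{\alpha\alpha'}$ which also have $\I_1,\I_2,d^1,d^2$ as elements. A thread in $O$ has a holder $\ge\gamma$ in one of the two matched families, so it has none below $\gamma$. Thus $\I\conc Q$ is an iteration. The next two lemmas prove the proposition.

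\begin{lemma}
Some condition of $\po(\I\conc Q)$ forces that $\dot H$ has an uncountable clique.
\end{lemma}

\begin{proof}
It suffices to show that a condition $q$ in which $T_\alpha$ and $T_{\alpha'}$ are complete forces $x_\alpha$ and $x_{\alpha'}$ to be adjacent. Otherwise, by (a), we may assume that $b=(q\uhr\gamma)|t_c$ forces a non-edge. If $c>0$, apply Lemma \ref{lem:turn}(3) to $b$ and the last turn of the move which $q$ assigns to this pair at $t_{c-1}$. If $c=0$, use Lemma \ref{lem:start}. In either case we obtain a position at $t_c$ for some $d^\ell$ which contains $b$. It extends to a clean common extension, contrary to (b).
\end{proof}

\subsection*{Safety of the simulation}

\begin{lemma}\label{lem:transfer}
The protocol $Q$ is safe.
\end{lemma}

\begin{proof}
Let $i\in O$, and choose $\ell$ such that thread $i$ is safe in $d=d^\ell$. Write $\J=\I_\ell$, and let $\tau$ be its length. Suppose that $Q$ fails to be safe at $i$. We shall build a protocol $Q^*$ over $\J$ which contradicts the safety of this thread. It imitates the offending extension of $\I\conc Q$, but for one pair of items it copies the moves of $Q$ from the actual generic filter for $\J$.

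By Lemma \ref{lem:family}(1), some extension of $\I\conc Q$ has a family $e$ with the following properties. The item $T_\alpha$ is complete in $e_\alpha$, the threads of $d$ are threads of $e$, and $e$ joins $\la T_\alpha(i)\ra$. By (C1), $e_\alpha\uhr\gamma\supseteq d_\alpha\uhr\gamma$. By Lemma \ref{lem:family}(2), we may assume that $e$ is $\gamma$-matched with a $\tau$-sparse refinement $d^*$ of $d$ in $\po(\J)$, whose new atoms at steps $\ge\gamma$ are passive. Let $S_\alpha\supseteq T_\alpha$ and $V^*_\alpha$ be the tuples and the vertex sets of $e$ and $d^*$. Say $T_\alpha(i)=S_\alpha(i^*)$.

The items of $Q^*$ are the $S_\alpha$, with conditions $d^*_\alpha$ and sets of ports $\Omega^{d^*}_\alpha$. Let $O^*$ consist of the threads $j\le i^*$ which are held in $e$ by a step $\ge\gamma$, other than the threads $\la T_\alpha(n)\ra$, $n\in O$. No thread in $O^*$ is held in $d^*$. A holder below $\gamma$ would be a second holder in $e$. A holder $\ge\gamma$ would hold it in $d$, so the thread would be $\la T_\alpha(n)\ra$ for some $n\le i<c$, and then $n\in O$.

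Fix $\alpha<\alpha'$. Put $a=T_\alpha$ and $a'=T_{\alpha'}$. The variables $(\gamma,a,t)$, $t\in a'$, are the \emph{main variables}, and $\pi_0=(\gamma,a')$ is the \emph{main port}. Upper ports, $\res$ and turns are taken with respect to $\gamma$, for the family indicated. For an $e$-position $w$, define $\res'(w)$ like $\res_e(w)$, but ignoring the atoms which give the main port the value $a$.

Say that $s$ is \emph{shut} in $v\in\po(\J)$ if $v$ assigns $(\pi,s)$ for all $d$-upper ports $\pi$, and $s\notin\res_d(v)$. Then $s\notin\res_d(r)$ for every $r$ compatible with $v$. In a $d^*$-position at $u$, every $s\in V^*_\alpha\cup V^*_{\alpha'}$ below $u$ is shut. Indeed, the variables in question are assigned by $d^*_\alpha$, $d^*_{\alpha'}$ or $B^{d^*}_{\alpha\alpha'}$, and are $\off$ unless their values come from $d_\alpha\cup d_{\alpha'}$.

An $e$-position $w$ and a $d^*$-position $v$ at the same vertex, or both at $\omega_1$, are \emph{linked} if:
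\begin{enumerate}[label=(L\arabic*)]
\item $w\uhr\gamma=v\uhr\gamma$;
\item each value of a main variable in $w$ has tag $\ell$, and all its components $w_n\cup\mu_n$ are contained in $v$;
\item whenever $w$ gives $(\pi_0,s)$ a value other than $a$, the vertex $s$ is shut in $v$.
\end{enumerate}
A \emph{state} at $u=S_{\alpha'}(j)$, $j\le i^*$, is a triple $(w,\mu,v)$ such that $w$ and $v$ are linked at $u$, and $(w,\mu)$ is a partial turn for $e$ which assigns exactly the pending variables that are not main.

\begin{claim}\label{claim:advance}
Let $(w,\mu,v)$ be a state at $u$. Let $u^+$ be the next vertex of $S_{\alpha'}$, or $\omega_1$ if there is none. Let $v_0\supseteq v$ be a $d^*$-position at $u^+$ which gives the value $1$ to the edges $\{s,u\}$, $s\in N(\mu)$. Then there are linked positions $w_1\supseteq w$ and $v_1\supseteq v_0$ at $u^+$ with $\res'(w_1)=\res'(w)$.
\end{claim}

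\begin{proof}[Proof of Claim \ref{claim:advance}]
If $u\notin a'$, then $(w,\mu)$ is a turn. Put $v_1=v_0$, and obtain $w_1$ from Lemma \ref{lem:turn}(3) with $b=v_0\uhr\gamma$. The only new colour of the main port is at $u$, and $u$ is shut in $v_0$.

Suppose that $u\in a'$. Let $m^-$ be the last value of a main variable in $w$, or the root if there is none. Let $X$ be the union of $d_\alpha$, $B^d_{\alpha\alpha'}$, $d_{\alpha'}|(u+1)$ and the components of $m^-$. Then $X\in\mathfrak N_{\alpha\alpha'}$, and $X\subseteq v_0$ by (L2). Take in $\mathfrak N_{\alpha\alpha'}$ a maximal antichain among the conditions of $\po(\J)$ which contain $X$. It is countable, so it has a member $r^+\in\mathfrak N_{\alpha\alpha'}$ compatible with $v_0$. Let $v_1$ be the restriction to $u^+$ of a common extension of the two.

Put $r=r^+|u$, and let $\nu$ give the variables pending in $r$ their values in $r^+$. Then $(r,\nu)$ is a turn for $d$. Appended to $m^-$, with tag $\ell$, it yields a move $m\in\mathfrak N_{\alpha\alpha'}$, that is, a move of $Q$. We have $r\cup\nu\subseteq v_1$. By (C3), $v_1$ gives the value $1$ to the edges $\{s,u\}$, $s\in N(m)$.

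No vertex of $R(m)=\res_d(r)$ is shut in $v$. So by (L3) we may add to $w$ the value $a$ for $(\pi_0,s)$, $s\in R(m)$. Add $(v_1\uhr\gamma)|u$ as well, and call the result $w'$. The pending variables have not changed. Hence $w'$, together with $\mu$ and the value $m$ for $(\gamma,a,u)$, is a turn for $e$. Obtain $w_1$ from Lemma \ref{lem:turn}(3) with $b=v_1\uhr\gamma$. Then (L1) and (L2) hold, and (L3) holds as in the first case. The only atoms we have added for upper ports, apart from those of $e_{\alpha'}$, give the main port the value $a$. So $\res'$ is unchanged.
\end{proof}

\begin{claim}\label{claim:state}
Let $w_1$ and $v_1$ be linked at $u=S_{\alpha'}(j)$, $j\le i^*$. Let $Z$ be finite and disjoint from $\res'(w_1)$. There is a state $(w,\mu,v)$ at $u$ with $w\supseteq w_1$, $v\supseteq v_1$ and $\res'(w)\cap Z=\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:state}]
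First give $(\pi_0,s)$ the value $a$ for every $s\in\res_d(v_1)$. This is possible by (L3). Then fill $Z$, and apply Lemma \ref{lem:turn}(1), leaving out the main variables. This gives $(w,\mu)$, with $\res'(w)\cap Z=\emptyset$.

Let $s$ be a vertex for which $(\pi_0,s)$ has a value other than $a$ in $w$. Then $s\notin\res_d(v_1)$. So $s$ becomes shut if we make $\off$ all the unassigned $(\pi,s)$ with $\pi$ $d$-upper. Do this for all such $s$ in the condition $v_1\cup w\uhr\gamma$, and call the result $v$. Then (L1) and (L3) hold. So does (L2), because all the main variables of level below $u$ were already assigned in $w_1$.
\end{proof}

For $j\le i^*$, a move of $Q^*$ in $M^j(S_\alpha,S_{\alpha'})$ is a sequence of states at $S_{\alpha'}(0),\dots,S_{\alpha'}(j)$ whose first components increase. If its last state is $(w,\mu,v)$, we put
\[
b(m)=v,\qquad N(m)=N(\mu),\qquad R(m)=\res'(w).
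\]
After level $i^*$ the tree is continued trivially.

We check (P1). Since $\mu$ assigns no main variable, Lemma \ref{lem:turn}(2) gives $N(\mu)\subseteq S_\alpha\cup\res'(w)$. If $S_\alpha(j)\in N(\mu)$, the same lemma shows that thread $j$ is held in $e$ by a step $\ge\gamma$, and that the responsible variable is the one for the item containing $S_\alpha(j)$. For a thread $\la T_\alpha(n)\ra$ with $n\in O$, the holder is $\gamma$ and that variable is main. So $j\in O^*$.

We check (P2). The given condition $b$ is a $d^*$-position. If $j=0$, it is linked with the union of $b\uhr\gamma$ and the $e$-position of Lemma \ref{lem:start}, for which $\res'$ is empty. If $0<j\le i^*$, apply Claim \ref{claim:advance} with $v_0=b$. In both cases Claim \ref{claim:state} then gives the required move. We trim the trees by Lemma \ref{lem:trim}. By Lemma \ref{lem:append}, $\J\conc Q^*$ is an iteration.

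Finally, let $q\in\po(\J\conc Q^*)$ make $S_\alpha$ and $S_{\alpha'}$ complete, and let $u=T_{\alpha'}(i)$. Suppose that $q$ gives $\{T_\alpha(i),u\}$ the value $0$. Apply Claim \ref{claim:advance} to the last state of the move which $q$ assigns to this pair at $u$, with $v_0=(q\uhr\tau)|u^+$. By (L1), the resulting $e$-position gives this edge the value $0$. It extends to a common extension of $e_\alpha$ and $e_{\alpha'}$, which is impossible since $e$ joins the thread.

Hence the vertices $T_\alpha(i)$ for which $S_\alpha$ is complete form a clique. For these $\alpha$ we have $d_\alpha\in\dot G$, and some condition forces that there are uncountably many of them. This contradicts the safety of thread $i$ in $d$.
\end{proof}

\section{No new cliques}\label{sec:nonew}

The embedding of a tame graph need not be a safe step. The next lemma says that it becomes safe on a suitable refinement of any given family.

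\begin{lemma}\label{lem:key}
Let $\I$ be an iteration of length $<\omega_2$ whose step $\gamma$ is the embedding protocol for a name $\dot H$ which is tame over $\I\uhr\gamma$. Let $d$ be a family in $\po(\I)$, and let $\theta$ be a thread held by $\gamma$. Suppose that every lower thread held by a step $\ge\gamma$ is safe. Then $d$ has a refinement in which $\theta$ is safe. It lies in $\I$, or in an extension of $\I$ by one idle step, and every thread newly held by a step $\ge\gamma$ is held by that idle step.
\end{lemma}

\begin{proof}
Call a thread \emph{high} in a family if it is held by a step $\ge\gamma$. If $\theta$ is safe in $d$, we are done. Otherwise some refinement $d^1$ of $d$ joins $\theta$.

Match $d$ with $d^1$ by Lemma \ref{lem:family}(2). This gives a refinement $d^0$ of $d$ in $\po(\I)$ with the same high threads as $d$. A thread which is high in $d^1$ but not in $d$ is not held at all in $d^0$, since a holder below $\gamma$ would be a second holder in $d^1$. Freeze all these threads in $d^0$ by Lemma \ref{lem:freeze}, obtaining a family $e$. If $\theta$ is safe in $e$, then $e$ is as required.

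Suppose not, and let $d^2$ be a refinement of $e$ which joins $\theta$. Then $d^2_\alpha\uhr\gamma\supseteq d^1_\alpha\uhr\gamma$. Match $d^1$ with $d^2$. As before, we can freeze, in the resulting refinement of $d^1$, all the threads which are high in $d^2$ but not in $d^1$. Then match once more. We obtain $\gamma$-matched refinements $f^1$ of $d^1$ and $f^2$ of $d^2$. Both join $\theta$.

Consider a thread below $\theta$ which is high in $f^1$ or in $f^2$. There are three cases.
\begin{itemize}
\item It is high in $d$. Then it is safe by assumption.
\item It is high in $d^1$ but not in $d$. Then it was frozen in $e$, so it is safe in $f^2$.
\item It is high in $d^2$ but not in $d^1$. Then it was frozen in $f^1$, so it is safe there.
\end{itemize}
Let $c$ be the position of $\theta$ in these families, and define $x_\alpha$ as in Lemma \ref{lem:embed}(2). After thinning, the $x_\alpha$ are distinct. We have just verified hypothesis (c) of Proposition \ref{prop:sim}, over $\I\uhr\gamma$. Hypothesis (b) is Lemma \ref{lem:embed}(2), and (a) holds by the choice of the vertices $z_\xi$. So $\dot H$ is not tame over $\I\uhr\gamma$, a contradiction.
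\end{proof}

\begin{theorem}\label{thm:nonew}
Let $\I$ be an iteration of length at most $\omega_2$. Suppose that each step $\gamma$ is either safe or the embedding protocol for a name which is tame over $\I\uhr\gamma$. Then $\po(\I)$ forces that $U$ is $K_{\omega_1}$-free.
\end{theorem}

\begin{proof}
Otherwise some family $d$ joins a thread $\theta^*$. Its conditions use only $\aleph_1$ steps, so we may assume that $\I$ has length $<\omega_2$.

Suppose that $d$ has a held thread which is not safe. Let $\gamma$ be the largest step holding such a thread, and let $\theta$ be the lowest such thread held by $\gamma$. The step $\gamma$ is not safe, so it embeds a tame graph, and Lemma \ref{lem:key} applies. In the resulting refinement, no unsafe thread is held by a step above $\gamma$, and fewer unsafe threads are held by $\gamma$. The new iteration still satisfies the hypothesis of the theorem, as idle steps are safe.

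We repeat this procedure. The pair consisting of $\gamma$ and the number of unsafe threads held by $\gamma$ decreases lexicographically. So after finitely many rounds we reach a refinement in which every held thread is safe. This refinement still joins $\theta^*$. By Corollary \ref{cor:held}, $\theta^*$ is held, hence safe. But a joined thread is not safe.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct an iteration $\I$ of length $\omega_2$. Each $\po(\I\uhr\gamma)$, $\gamma<\omega_2$, is c.c.c.\ and has size $\aleph_1$. Since $2^{\aleph_1}=\aleph_2$, the usual book-keeping provides $\po(\I\uhr\gamma)$-names $\dot H_\gamma$ such that every nice $\po(\I)$-name for a graph on $\omega_1$ is listed at some stage.

If $\dot H_\gamma$ is tame over $\I\uhr\gamma$, let $Q_\gamma$ be its embedding protocol. Otherwise let $Q_\gamma$ be a safe protocol such that some condition of $\po(\I\uhr(\gamma+1))$ forces that $\dot H_\gamma$ has an uncountable clique. At limit stages there is nothing to check, since (I1)--(I3) involve at most two steps.

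The poset $\po(\I)$ is c.c.c.\ by Corollary \ref{cor:ccc}, and it forces that $U$ is $K_{\omega_1}$-free by Theorem \ref{thm:nonew}. Let $H$ be a $K_{\omega_1}$-free graph of size at most $\aleph_1$ in the extension. Adding isolated vertices, we may assume that it is a graph on $\omega_1$. It has a nice name which every condition forces to be $K_{\omega_1}$-free, and this name is $\dot H_\gamma$ for some $\gamma$. The second alternative cannot have occurred at stage $\gamma$. So $H$ embeds weakly into $U$, by Lemma \ref{lem:embed}(1).

Counting names gives $2^{\aleph_1}=\aleph_2$ in the extension. CH fails there by Galvin's result, so $2^{\aleph_0}=\aleph_2$.
\end{proof}

\begin{remark}\label{rem:strong}
In the proof of Corollary \ref{cor:ccc} we may always give $\{T_\alpha(j),t_j\}$ the value $1$. Hence $U$ has no uncountable independent set, and it is not maximal under strong embeddings. The proof uses in an essential way that protocols prescribe only edges, so that two steps acting at the same vertex never conflict.
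\end{remark}

\section{Open Problems}\label{sec:open}

We end with four questions.
\begin{enumerate}
\item Is it consistent that some $K_{\omega_1}$-free graph on $\omega_1$ embeds all the others strongly?\\
One would need protocols which also prescribe non-edges, and a way of keeping their demands apart.

\item Is $\CF(\omega_1,\omega_1)=1$ consistent with $2^{\aleph_0}>\aleph_2$?\\
Lemma \ref{lem:thin} uses that only $\aleph_1$ steps have been taken.

\item For regular uncountable $\mu$, can there be a maximal graph of cardinality $\mu^+$ among those with no clique of size $\mu^+$?

\item Does Theorem \ref{thm:main} have an analogue for $3$-uniform hypergraphs?\\
In Section \ref{sec:sim} the continuation to be imitated is chosen separately for each pair of items. For triples these choices would have to be coordinated.
\end{enumerate}

\end{document}
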